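\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts}

\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\eps}{\varepsilon}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Maximal amplitudes of finite--gap solutions of the vector and matrix
nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The largest amplitude $A$ of the finite--gap solutions with a given spectral curve is determined for
the focusing $m\times n$ matrix nonlinear Schr\"odinger equation, in particular for the Manakov system.
Earlier results for arbitrary genus concern two--sheeted curves. Here the curve may have any number of
sheets, and it may be singular. A matrix spectral factorization is used to express $A$ as the maximum
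of a linear functional on a convex set. By duality, $A$ is then identified with the least boundary
derivative in an interpolation problem on the curve. This leads to the estimate
$\Sigma/(mn)\le A\le\Sigma$, where $\Sigma$ is a finite sum of imaginary parts of an Abelian integral.
Both constants are optimal, and for $m=n=1$ the formula of Bertola and Tovbis is recovered.
Closed expressions for $A$ are found for three families of curves.
\end{abstract}

\section{Introduction}

Wave packets with several components, such as the two polarizations of light in a fibre, are often
described by the equation
\begin{equation}
i q_t + q_{xx} + 2\, q q^* q = 0 ,
\label{nls}
\end{equation}
where $q(x,t)$ is a complex $m\times n$ matrix, $m\le n$. For $m=1$ this is the focusing vector
nonlinear Schr\"odinger equation, and for $m=1$, $n=2$ it is the Manakov system \cite{Manakov}.
Each finite--gap solution of (\ref{nls}) has a spectral curve, which is a covering of the plane of the
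spectral parameter with $m+n$ sheets. The curve is conserved by the evolution. A basic question in the
study of rogue waves \cite{BET} is how high a wave with a given curve can become.

For $m=n=1$ the curve is hyperelliptic. Bertola and Tovbis \cite{BT} proved that the maximum of $|q|$
over all solutions with a given curve is
\begin{equation}
\sigma=\sum_j \im \alpha_j ,
\label{bt}
\end{equation}
where $\alpha_j$ are the branch points in the upper half--plane. Their proof uses theta functions and
a Riemann--Hilbert problem. Wright gave an algebraic proof \cite{Wright1} and has recently obtained the
corresponding result for the modified Korteweg--de Vries equation \cite{Wright2}. These arguments are
specific to Lax matrices of size $2\times2$.

For the vector equation the finite--gap solutions are known in terms of theta functions \cite{EEI}, but
the maximum cannot be read from such formulae. Explicit information exists for special families, namely
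for one--phase solutions \cite{Kamchatnov} and for rational rogue waves \cite{ZLY}. We know of no
counterpart of (\ref{bt}) for curves of arbitrary genus with three or more sheets.

In this paper the problem is solved for all $m$ and $n$. Singular and reducible curves are allowed,
so soliton curves are treated together with the smooth ones. The argument has three stages.

At the first stage we pass from the Lax matrices to the quadratic forms of their eigenprojections.
These forms fill a convex set of non--negative functions on the curve, and the maximal amplitude $A$
becomes the maximum of a linear functional. The way back from a function to a matrix is a known
construction from the theory of Hermitian determinantal representations \cite{Dubrovin,PV,GKVW}.

At the second stage we solve the dual problem. It turns out that $A$ is the least possible size of the
derivatives at infinity of a function which maps one half of the curve into the upper half--plane and
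takes the values $\pm1$ at infinity (Theorem~\ref{th1}). The underlying criterion is a boundary version
of the interpolation theorems of Abrahamse \cite{Abrahamse} and of Jury, Knese and McCullough
\cite{JKM}. We give a direct proof of it.

At the third stage we introduce a weighted version $\Sigma$ of the sum (\ref{bt}) and prove that
\begin{equation}
\frac{\Sigma}{mn}\le A\le \Sigma\le\sigma
\label{main}
\end{equation}
(Theorem~\ref{th2}). For $m=n=1$ all four terms coincide. For the Manakov system $\Sigma$ gives $A$
within a factor of two, whatever the genus is.

The paper ends with examples. They show that the constants in (\ref{main}) cannot be improved, give $A$
explicitly for cyclic curves of arbitrarily large genus, and show that for three sheets $A$ is no longer
an analytic function of the spectral data.

\section{Problem formulation and spectral data}
\label{sec2}

Put $N=m+n$, $\eps_k=1$ for $k\le m$, and $\eps_k=-1$ for $k>m$. Equation (\ref{nls}) is the
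condition $U_t-V_x+[U,V]=0$ for
\[
U=-i\lambda J+Q,\qquad V=-2i\lambda^2J+2\lambda Q+iJ(Q_x-Q^2),
\]
\[
J=\diag(\eps_1,\dots,\eps_N),\qquad Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix}.
\]
A solution is called {\em finite--gap}\/ if the equations
\begin{equation}
R_x=[U,R],\qquad R_t=[V,R]
\label{lax}
\end{equation}
have a solution $R$ which is polynomial in $\lambda$, Hermitian for real $\lambda$, and has distinct
eigenvalues for generic $\lambda$. The polynomial
\[
F(\lambda,w)=\det(wI-R(\lambda))
\]
does not depend on $x$ and $t$. It is real and monic of degree $N$ in $w$, its discriminant $D(\lambda)$
is not identically zero, and its roots $w$ are real for real $\lambda$. From now on $F$ is any
polynomial with these properties. We define $\sigma$ by (\ref{bt}), with $\alpha_j$ running over the
zeros of $D$ in the upper half--plane, multiplicities included.

The roots of $F$ are holomorphic at each real point and meromorphic at infinity, since a fractional
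power in a Puiseux series would produce non--real roots. We number them at infinity as
$w_1,\dots,w_N$. The polynomial $F$ with this numbering will be called the {\em spectral data}.

Let $X$ be the compact Riemann surface, possibly disconnected, obtained by normalizing the curve $F=0$.
Denote by $X_+$ its part over $\im\lambda>0$, by $X_{\mathbb R}$ its part over
${\mathbb R}\cup\{\infty\}$, and by $\infty_k$ the point at infinity on the branch $w_k$.
The eigenprojection
\[
\Pi=\frac{{\rm adj}(wI-R(\lambda))}{F_w(\lambda,w)}
\]
is meromorphic on $X$. At generic points of $X_{\mathbb R}$ it is an orthogonal projection of rank one,
so it has no poles on $X_{\mathbb R}$. Its branch at $\infty_k$ can be expanded as
\begin{equation}
\Pi_k=E_k+B_k\lambda^{-1}+O(\lambda^{-2}).
\label{pik}
\end{equation}
For fixed $F$ the coefficients in (\ref{pik}) are polynomials in the coefficients of $R$.

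Each $\Pi_k$ obeys (\ref{lax}), and the leading term of the first equation gives $[J,E_k]=0$. For a
finite--gap solution we choose the numbering so that $JE_k=\eps_kE_k$, and set
\[
S=\sum_k\eps_k\Pi_k .
\]
The relations $S^2=I$ and $S_x=[U,S]$ yield
\begin{equation}
S=J+iQ\,\lambda^{-1}+\tfrac12 J(Q^2-Q_x)\,\lambda^{-2}+O(\lambda^{-3}).
\label{S}
\end{equation}
Hence
\begin{equation}
U=-i(\lambda S)_+,\qquad V=-2i(\lambda^2S)_+ ,
\label{UV}
\end{equation}
where the subscript denotes the polynomial part. As $S$ commutes with $\Pi_k$, the matrices $E_k$ do not
depend on $x$ and $t$. After multiplying $q$ on both sides by constant unitary matrices we may assume
that $E_k=e_ke_k^*$, where $e_k$ is the standard basis.

Let $\cal I$ be the set of all matrix polynomials $R$ which are Hermitian on the real axis, have the
characteristic polynomial $F$, and satisfy $E_k=e_ke_k^*$. This set is compact, because for real
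$\lambda$ the norm of $R(\lambda)$ is the largest modulus of a root of $F$. For $R\in\cal I$ define $q$
by the coefficient of $\lambda^{-1}$ in (\ref{S}).

Every $R\in\cal I$ is the initial value of a finite--gap solution. Indeed, $S$ is a polynomial in $R$
whose scalar coefficients depend only on $\lambda$ and the spectral data. Thus (\ref{lax}), (\ref{UV})
are the standard commuting isospectral flows, and their zero curvature condition is (\ref{nls}), see
e.g.\ \cite{AHP}. They preserve $\cal I$ and are therefore defined for all $x$ and $t$.

Consequently, the largest amplitude of the solutions with given spectral data is
\begin{equation}
A=\max_{R\in\cal I}\|q\| ,
\label{A}
\end{equation}
where $\|q\|$ is the operator norm, i.e.\ the Euclidean length for $m=1$. The problem is to find $A$.

We record a consequence of $\Pi_k^2=\Pi_k$ and $\sum\Pi_k=I$. The matrix $B_k$ has zero diagonal, its
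non--zero entries lie in the row and the column with number $k$, and $\sum B_k=0$. So for any numbers
$\beta_j$
\begin{equation}
\Big(\sum_j\beta_jB_j\Big)_{kl}=(\beta_k-\beta_l)(B_k)_{kl},
\label{B1}
\end{equation}
and by (\ref{S})
\begin{equation}
(B_k)_{kl}=-(B_l)_{kl}=\tfrac i2 Q_{kl},\qquad k\le m<l .
\label{B2}
\end{equation}

\section{Isospectral matrices and non--negative functions on the curve}

By a {\em real function}\/ on the curve we mean an expression
\begin{equation}
u=\sum_{j=0}^{N-1}c_j(\lambda)\,w^j
\label{fun}
\end{equation}
with real rational coefficients $c_j$. The sum of its $N$ branches is a real rational function of
$\lambda$, denoted by $\Tr u$.

Let $\cal L$ be the space of real functions $u$ which have no poles on $X_{\mathbb R}$ and whose moments
$\Tr(uw^j)$, $j\ge0$, are polynomials. The first $N$ moments determine $u$ and have bounded degrees, so
$\cal L$ has finite dimension. It contains the function~$1$. For $u\in\cal L$ the polynomial $\Tr u$ is
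bounded, hence constant. We write
\[
u=u(\infty_k)+u^{(1)}_k\lambda^{-1}+O(\lambda^{-2})\qquad\mbox{at }\infty_k ,
\]
and introduce the convex set
\[
{\cal K}=\{u\in{\cal L}:\ u\ge0\mbox{ on }X_{\mathbb R},\ \Tr u=1\}.
\]

\begin{proposition}
The set $\cal K$ consists exactly of the functions $v^*\Pi v$, where $\Pi$ is the eigenprojection of a
matrix $R\in\cal I$ and $v$ is a constant unit vector. In particular, $\cal I$ is not empty.
\label{pr1}
\end{proposition}

A function $v^*\Pi v$ is real, takes values in $[0,1]$ on $X_{\mathbb R}$, and has the moments
$v^*R^jv$. Thus it belongs to $\cal K$.

To prove the converse we follow the method of \cite{GKVW}, with $u$ inserted as a weight. Let
$u\in\cal K$, and suppose at first that $u>0$ on $X_{\mathbb R}$. The matrix polynomial
\begin{equation}
G(\lambda)=\big(\Tr(uw^{j+l})\big)_{j,l=0}^{N-1}
\label{G}
\end{equation}
is positive semidefinite for real $\lambda$, and positive definite if in addition $D(\lambda)\ne0$.
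For a matrix function $W$ write $W^\#(\lambda)=W(\bar\lambda)^*$. By the matrix Fej\'er--Riesz theorem
\cite{RR}, such a polynomial has a factorization
\begin{equation}
G=W^\#W ,
\label{FR}
\end{equation}
where $W$ is a square matrix polynomial invertible for $\im\lambda>0$.

Let $C(\lambda)$ be the matrix of multiplication by $w$ modulo $F$ in the basis $1,\dots,w^{N-1}$. It is
a real matrix polynomial with characteristic polynomial $F$, and $GC=C^{T}G$. Therefore the rational
matrix
\[
R=WCW^{-1}
\]
satisfies $R^\#=R$. It has no poles in the upper half--plane, and by symmetry none in the lower one. On
the real axis it is Hermitian and its eigenvalues are locally bounded. Hence $R$ is a polynomial.

The polynomial vector $v=We_1$ satisfies $v^\#v=\Tr u=1$, so it is a constant unit vector. Further,
\[
v^*R^jv=e_1^{T}GC^je_1=\Tr(uw^j),
\]
which means that $v^*\Pi v=u$. The matrices $E_k$ are mutually orthogonal projections of rank one, and
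a constant unitary change of basis puts $R$ into $\cal I$.

For arbitrary $u\in\cal K$ apply this to $(1-\delta)u+\delta/N$, let $\delta\to+0$, and use the
compactness of $\cal I$ and of the unit sphere. The proposition is proved.

The largest eigenvalue of the Hermitian matrix $iQ=\sum\eps_kB_k$ is $\|q\|$. Since
$u_k^{(1)}=v^*B_kv$ for $u=v^*\Pi v$, we obtain
\begin{equation}
A=\max_{u\in\cal K}\ \sum_k\eps_ku_k^{(1)} .
\label{primal}
\end{equation}
Note that (\ref{primal}) is a semidefinite program. Its unknowns are the coefficients of the moments,
and the condition $u\ge0$ says that the matrix (\ref{G}) is a sum of Hermitian squares.

For the vector equation one can describe all components at once. Let $m=1$ and
$q=(q_1,\dots,q_n)$.

\begin{proposition}
The values of $(|q_1|^2,\dots,|q_n|^2)$ on $\cal I$ form a convex set. It is the image of
${\cal K}_1=\{u\in{\cal K}:u(\infty_1)=1\}$ under the map
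\begin{equation}
|q_k|^2=4\,(\lambda^2u)(\infty_{k+1}),\qquad k=1,\dots,n .
\label{int}
\end{equation}
\label{pr2}
\end{proposition}

Indeed, $u(\infty_1)=|e_1^*v|^2$, so ${\cal K}_1$ consists of the matrix entries $u=\Pi_{11}$. On
$X_{\mathbb R}$ near $\infty_l$, $l>1$, we have $\Pi_{11}=|\Pi_{1l}|^2/\Pi_{ll}$, since the rank is
one. It remains to use (\ref{pik}) and (\ref{B2}).

\section{Boundary interpolation and the exact value of the amplitude}

\subsection{Admissible functions}

A real function $h$ will be called {\em admissible}\/ if its coefficients in (\ref{fun}) have only real
poles, $\im h\ge0$ on $X_+$, and $h$ is finite at all points $\infty_k$. We then write
\begin{equation}
h=h(\infty_k)-\gamma_k(h)\,\lambda^{-1}+O(\lambda^{-2})\qquad\mbox{at }\infty_k .
\label{h}
\end{equation}
The number $\gamma_k(h)\ge0$ is the derivative of $h$ in the local coordinate $-1/\lambda$.

If the curve has no singular points over non--real $\lambda$, the first condition says only that all
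poles of $h$ lie on $X_{\mathbb R}$. In general it also matches the branches of $h$ at the singular
points. For an admissible $h$ the matrix $\sum c_jR^j$ is rational, commutes with $R$, and is
holomorphic off the real axis.

\subsection{Solvability of the interpolation problem}

\begin{proposition}
Let $\beta_k$ and $\gamma_k$, $k=1,\dots,N$, be real numbers. The following statements are equivalent.

{\bf a)} There is an admissible $h$ with $h(\infty_k)=\beta_k$ and $\gamma_k(h)\le\gamma_k$ for all $k$.

{\bf b)} For each $R\in\cal I$ the matrix
\begin{equation}
\diag(\gamma_1,\dots,\gamma_N)-\sum_k\beta_kB_k
\label{pick}
\end{equation}
is positive semidefinite.
\label{pr3}
\end{proposition}

Define a linear functional on $\cal L$ by
\[
\ell(u)=\sum_k\big(\gamma_k\,u(\infty_k)-\beta_k\,u_k^{(1)}\big).
\]
Its value at $v^*\Pi v$ is the quadratic form of (\ref{pick}) at $v$. By Proposition~\ref{pr1},
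statement b) means that $\ell\ge0$ on $\cal K$.

Assume a), and let $u\in\cal K$. The rational function $\Tr(hu)=\sum c_j\Tr(uw^j)$ is finite at infinity
and has only real poles. Since $\im h\ge0$ on $X_+$, any real pole of a branch of $h$ is simple and has
a negative residue. The branches of $u$ are regular and non--negative on the real axis. So the poles of
$\Tr(hu)$ are simple with negative residues, and its coefficient of $\lambda^{-1}$ at infinity is
non--positive:
\[
\sum_k\big(\beta_k\,u_k^{(1)}-\gamma_k(h)\,u(\infty_k)\big)\le0 .
\]
This implies $\ell(u)\ge0$.

Now assume b). Every non--zero function in $\cal L$ that is non--negative on $X_{\mathbb R}$ is a
positive multiple of an element of $\cal K$, so $\ell$ is non--negative on it. The evaluations at the
points of $X_{\mathbb R}$ form a compact subset of the dual space of $\cal L$, and all of them are equal
to $1$ on the function~$1$. Hence the convex cone generated by them is closed, and by the separation
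theorem it contains $\ell$. Thus
\begin{equation}
\ell(u)=\sum_j r_j\,u(P_j),\qquad u\in{\cal L},
\label{quad}
\end{equation}
with finitely many distinct points $P_j\in X_{\mathbb R}$ and numbers $r_j>0$. A term with
$P_j=\infty_k$ can be removed by decreasing $\gamma_k$. We may therefore assume that all
$\lambda_j=\lambda(P_j)$ are finite.

We look for a function $h$ of the form (\ref{fun}), for the moment with complex rational coefficients,
such that
\begin{equation}
\begin{aligned}
h&=-r_j(\lambda-\lambda_j)^{-1}+O(1)&&\mbox{at }P_j,\\
h&=\beta_k-\gamma_k\lambda^{-1}+O(\lambda^{-2})&&\mbox{at }\infty_k .
\end{aligned}
\label{ML}
\end{equation}
We require also that $h$ be regular at the other points of $X_{\mathbb R}$, and that its coefficients be
regular at non--real points.

This is a Mittag--Leffler problem for a vector bundle $\cal E$ of rank $N$ on the $\lambda$--sphere. The
local sections of $\cal E$ are the expressions (\ref{fun}) with meromorphic coefficients subject to the
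following conditions. At a non--real point the coefficients are holomorphic. At a real point all
branches are holomorphic. At infinity all branches are $O(\lambda^{-2})$. By Serre duality \cite{Serre},
principal parts can be realized by a global meromorphic section of $\cal E$ if and only if their pairing
with each holomorphic ${\cal E}^*$--valued differential has zero sum of residues.

Use the non--degenerate pairing $\Tr(hu)\,d\lambda$ to describe these differentials. A function $u$ gives
a holomorphic result against all local sections of $\cal E$ exactly when its moments are holomorphic at
non--real points and its branches are holomorphic at real points and at infinity. So the space in
question is the complexification of $\cal L$. For the data (\ref{ML}) the sum of residues is
\[
-\sum_jr_j\,u(P_j)+\ell(u),
\]
and it vanishes by (\ref{quad}). Hence $h$ exists.

The data (\ref{ML}) are real, so we can replace each coefficient $c_j$ by $(c_j+c_j^\#)/2$. After that,
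$\im h$ is harmonic on $X_+$ and vanishes on $X_{\mathbb R}$ outside the points $P_j$. Its lower limit at
each $P_j$ is non--negative because $r_j>0$. By the minimum principle $\im h\ge0$ on $X_+$, and a)
follows.

\subsection{Formula for the maximal amplitude}

Take $\beta_k=\eps_k$ and $\gamma_1=\dots=\gamma_N=\gamma$. The matrix (\ref{pick}) becomes
$\gamma I-iQ$, and statement b) becomes $\gamma\ge A$. We arrive at the first of our two main results.

\begin{theorem}
For any spectral data
\begin{equation}
A=\min_h\ \max_{1\le k\le N}\gamma_k(h),
\label{dual}
\end{equation}
where $h$ runs over the admissible functions with $h(\infty_k)=\eps_k$, $k=1,\dots,N$. The minimum is
attained.
\label{th1}
\end{theorem}

Each $u$ in (\ref{primal}) gives a lower bound for $A$, and each $h$ in (\ref{dual}) gives an upper
bound. By the theorem, there is always a pair for which the two bounds agree.

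\section{Explicit bounds}

\subsection{Definition of the sum $\Sigma$}

Near infinity $F$ splits as $F=F_+F_-$, where
\[
F_+=\prod_{k\le m}(w-w_k),\qquad F_-=\prod_{l>m}(w-w_l).
\]
Let $Y$ be the compact connected Riemann surface obtained by simultaneous analytic continuation of the
coefficients of $F_+$, and let $\infty_0\in Y$ be the initial point. A point of $Y$ over a generic
$\lambda$ is a division of the roots of $F$ into a first group of $m$ roots and a second group of $n$
roots. For $m=1$ the surface $Y$ is simply the component of $X$ containing $\infty_1$.

The covering $Y$ is unramified over ${\mathbb R}\cup\{\infty\}$. Complex conjugation lifts to $Y$ and
fixes all points over this circle. Thus $Y$ is the double of its part $Y_+$ lying over $\im\lambda>0$,
and $Y_+$ is connected.

Let $\Gamma(P,P')$ be the Green's function of $Y_+$, with the singularity $-\log|z|$ in a local
coordinate $z$. For large $y>0$ denote by $P(y)$ the point near $\infty_0$ with $\lambda=iy$. Put
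\begin{equation}
M(P)=\lim_{y\to+\infty}y\,\Gamma(P(y),P).
\label{M}
\end{equation}
This is the normal derivative of $\Gamma$ at $\infty_0$, i.e.\ a Poisson kernel. It is positive and
harmonic on $Y_+$ and vanishes on the boundary outside $\infty_0$. At $\infty_0$ it has the same
singularity as in the case of the half--plane, namely $M=2\im\lambda+o(1)$. Equivalently, $M$ is the
imaginary part of an Abelian integral on $Y$ with real periods and with the single pole $2\lambda$ at
$\infty_0$.

Let $e(P)$ be the ramification index of $\lambda$ at $P$. Then
\begin{equation}
\sum_{\lambda(P)=\alpha}e(P)\,M(P)=2\im\alpha ,\qquad \im\alpha>0,
\label{trM}
\end{equation}
since the difference of the two sides is a bounded harmonic function of $\alpha$ vanishing on the real
axis.

The resultant of $F_+$ and $F_-$,
\[
\rho=\prod_{k\le m<l}(w_k-w_l),
\]
is meromorphic on $Y$ and holomorphic over finite $\lambda$. Define
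\begin{equation}
\Sigma=\sum_{P\in Y_+}\ord_P(\rho)\,M(P).
\label{Sigma}
\end{equation}
For $m=1$ we have $\rho=F_w$. If in addition the curve is non--singular, then $\Sigma$ is the sum of the
values of $M$ at the ramification points in $Y_+$, each taken $e(P)-1$ times.

\begin{theorem}
Let $\|q\|_1$ denote the sum of the singular values of $q$. For any spectral data
\begin{equation}
\frac{\Sigma}{mn}\ \le\ A\ \le\ \max_{R\in\cal I}\|q\|_1\ \le\ \Sigma\ \le\ \sigma .
\label{chain}
\end{equation}
For $m=n=1$ all these quantities are equal. If $m=1$, $n\ge2$ and $F$ is irreducible, then
$\Sigma<\sigma$.
\label{th2}
\end{theorem}

The second inequality is obvious. Let us prove the last one. We have $D=D_+D_-\rho^2$, where $D_\pm$ are
the discriminants of $F_\pm$. So for a point $P$ over $\alpha$
\begin{equation}
\ord_P(\rho)\le\tfrac12\,e(P)\ord_\alpha(D),
\label{ord}
\end{equation}
with equality unless $D_+D_-$ vanishes at $P$. Together with (\ref{trM}) this gives $\Sigma\le\sigma$.
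For $m=n=1$ we have $D_\pm=1$ and $\Sigma=\sigma$.

If $m=1$, $n\ge2$ and $F$ is irreducible, then $Y=X$, and this covering is ramified over some $\alpha$ in
the upper half--plane. Two local branches of $w$ meet at $\alpha$. At the point of $Y$ corresponding to
a third branch $D_-$ vanishes, so (\ref{ord}) is strict there and $\Sigma<\sigma$.

The two remaining inequalities are proved in the next subsections. Both follow from the comparison with
Green's functions which is customary for inequalities of Bernstein type, see e.g.\ \cite{KNT}.

\begin{proposition}
Let $\varphi$ be subharmonic on $Y_+$ outside finitely many points $P_j$, and let its upper limit at
each boundary point be non--positive. Suppose that $\varphi\le-\nu_j\log|z|+O(1)$ in a local coordinate
$z$ centred at $P_j$, where $\nu_j$ are real numbers. Then
\[
\limsup_{y\to+\infty}\,y\,\varphi(P(y))\le\sum_j\nu_jM(P_j).
\]
\label{pr4}
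\end{proposition}

Indeed, the function $\varphi-\sum\nu_j\Gamma(\cdot,P_j)$ is bounded above near the points $P_j$, so it
extends to a subharmonic function on $Y_+$. It is non--positive by the maximum principle, and (\ref{M})
gives the result.

\subsection{The upper bound}

Let $R\in\cal I$. The projection $\Pi_+=\Pi_1+\dots+\Pi_m$ and the matrix $S=2\Pi_+-I$ are meromorphic
on $Y$. Consider
\[
\varphi=\log\|\Lambda^mS\| ,
\]
where $\Lambda^m$ is the exterior power. The norm here is the product of the $m$ largest singular values
of $S$. The function $\varphi$ is subharmonic away from the poles. On the boundary of $Y_+$ the matrix $S$
is regular and unitary, so $\varphi=0$ there.

Let us estimate the poles. The non--zero singular values $s_1\ge\dots\ge s_m$ of a projection of rank $m$
are at least one. Hence $s_j(S)\le2s_j(\Pi_+)+1\le3s_j(\Pi_+)$ for $j\le m$, and
\[
\|\Lambda^mS\|\le3^m\|\Lambda^m\Pi_+\| .
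\]
The matrix $F_-(\lambda,R)$ vanishes on the kernel of $\Pi_+$ and has the determinant $\rho$ on its
range. Therefore
\[
\Lambda^mF_-(\lambda,R)=\rho\,\Lambda^m\Pi_+ .
\]
The left--hand side is holomorphic on $Y_+$. Thus $\varphi\le-\log|\rho|+O(1)$ locally on $Y_+$, and
Proposition~\ref{pr4} applies with $\nu_j=\ord_{P_j}(\rho)$.

At the point $P(y)$ formula (\ref{S}) gives
\[
S=J\big(I+y^{-1}JQ\big)+O(y^{-2}),\qquad JQ=\begin{pmatrix}0&q\\q^*&0\end{pmatrix}.
\]
Since $m\le n$, the $m$ largest eigenvalues of $JQ$ are the singular values of $q$. So
$\varphi(P(y))=\|q\|_1/y+O(y^{-2})$, and $\|q\|_1\le\Sigma$.

\subsection{The lower bound}

By Theorem~\ref{th1} there is an admissible $h$ with $h(\infty_k)=\eps_k$ and $\gamma_k(h)\le A$ for all
$k$. Put
\[
\zeta=i\,\frac{h-i}{h+i}.
\]
Then $|\zeta|\le1$ on $X_+$, and by (\ref{h}) the branch of $\zeta$ at $\infty_k$ is
\begin{equation}
\zeta_k=\eps_k\big(1-i\gamma_k(h)\lambda^{-1}\big)+O(\lambda^{-2}).
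\label{zeta}
\end{equation}
Form the product
\[
\Theta=\prod_{k\le m<l}\frac{\zeta_k-\zeta_l}{2}.
\]
It is symmetric within each of the two groups of branches, so it is a meromorphic function on $Y$.
Clearly, $|\Theta|\le1$ on $Y_+$.

The function $\Theta$ vanishes in $Y_+$ at least to the same order as $\rho$. Namely, over the upper
half--plane the branches $h_k$ of $h$ satisfy $|h_k+i|\ge1$, whence
$|\zeta_k-\zeta_l|\le2|h_k-h_l|$. The coefficients of $h$ are holomorphic there, so locally
$h_k-h_l=O(|w_k-w_l|)$. This gives $\Theta=O(|\rho|)$.

Apply Proposition~\ref{pr4} to $\varphi=\log|\Theta|$ with $\nu_j=-\ord_{P_j}(\rho)$. According to
(\ref{zeta}),
\[
\varphi(P(y))=-\frac1{2y}\sum_{k\le m<l}\big(\gamma_k(h)+\gamma_l(h)\big)+O(y^{-2}).
\]
We conclude that
\[
\Sigma\le\frac12\sum_{k\le m<l}\big(\gamma_k(h)+\gamma_l(h)\big)\le mn\,A .
\]
This completes the proof of Theorem~\ref{th2}.

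\section{Examples}

\subsection{Soliton curves and optimality of the constants}

Take distinct positive numbers $a_1,\dots,a_m$ and distinct positive numbers $b_1,\dots,b_n$. Let
\begin{equation}
F_+=\prod_{k=1}^m(w-a_k),\qquad F_-=\prod_{l=1}^n(w+b_l\lambda^2),\qquad
\kappa_{kl}=\sqrt{a_k/b_l}.
\label{ex1}
\end{equation}
Here $Y$ is the $\lambda$--sphere, $M=2\im\lambda$, and the zeros of $\rho$ in $Y_+$ are
$i\kappa_{kl}$. We claim that
\begin{equation}
\Sigma=\sigma=2\sum_{k,l}\kappa_{kl},\qquad A=2\max_{k,l}\kappa_{kl}.
\label{ex1a}
\end{equation}
The first formula is immediate. For the second one take $s>0$ and
\[
h=\frac{s\lambda-w}{s\lambda+w}.
\]
On each sheet this function maps the upper half--plane to itself. Its coefficients have the denominator
$F(\lambda,-s\lambda)$, whose zeros are real. So $h$ is admissible. It has the values $\eps_k$ at
infinity, with the derivatives $2a_k/s$ and $2s/b_l$. The choice $s^2=\max a_k\cdot\min b_l$ in
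(\ref{dual}) gives $A\le2\max\kappa_{kl}$.

Conversely, let $\kappa=\kappa_{kl}$. Put $u=(\lambda\pm\kappa)^2/(2\lambda^2+2\kappa^2)$, with the upper
sign on the sheet $w=a_k$ and the lower sign on the sheet $w=-b_l\lambda^2$, and put $u=0$ on the other
sheets. Then $u\in\cal K$, and (\ref{primal}) gives $A\ge2\kappa$.

If all $a_k$ and $b_l$ tend to one, then $A/\Sigma\to1/(mn)$. If $a_1\to\infty$ and $b_1\to0$ while the
other numbers are fixed, then $A/\sigma\to1$. Thus, for every $m$ and $n$, none of the constants in
(\ref{chain}) can be improved.

For the vector equation this remains true in the class of non--singular irreducible curves. Let $m=1$,
and take a matrix $R$ at which the maximum for (\ref{ex1}) is attained. It is quadratic in $\lambda$, and
its leading coefficient has distinct eigenvalues. Perturb the other two coefficients. The spectral curve
of a generic complex perturbation is non--singular and irreducible \cite{Beauville}. The same holds for
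a generic Hermitian one, since those are Zariski dense. Let the perturbation tend to zero. Then $\sigma$
converges by continuity of the zeros of $D$. So does $A$: its lower limit is controlled by the perturbed
matrix, and its upper limit by compactness.

It remains to check that $\Sigma-\sigma\to0$. We have $0\le M\le2\im\lambda$ by (\ref{trM}). Consider the
sheet tending to $w=-b_l\lambda^2$. On its part outside a large fixed circle $M$ is uniformly bounded by
the maximum principle. Any limit of $M$ on this sheet is therefore a bounded harmonic function in the
half--plane punctured at $i\kappa_{1l}$, with zero boundary values. Hence the limit is zero. Each node
$i\kappa_{1l}$ splits into two simple branch points $\alpha$, and now (\ref{trM}) shows that
$M=\im\alpha+o(1)$ at the corresponding ramification points. All other branch points tend to the real
axis and contribute $o(1)$ to both sums.

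\subsection{Cyclic curves of arbitrary genus}

Let $m=1$, and let $\alpha_1,\dots,\alpha_d$ be distinct points of the upper half--plane. Consider the
curve
\begin{equation}
\eta^N=\prod_{j=1}^d\frac{\lambda-\alpha_j}{\lambda-\bar\alpha_j}
\label{cyc}
\end{equation}
of genus $n(d-1)$, and put $\sigma_0=\sum\im\alpha_j$. To obtain spectral data, write
$\prod(\lambda-\alpha_j)=f-ig$ with real polynomials $f$ and $g$, and set
\[
F=\frac{(w-ig)^N(f+ig)-(w+ig)^N(f-ig)}{2ig},\qquad \eta=\frac{w-ig}{w+ig}.
\]
We have $|\eta|=1$ on $X_{\mathbb R}$ and $|\eta|<1$ on $X_+$, and $g$ has only real zeros. So $F$ has
the properties listed in Section~\ref{sec2}. Number the branches so that
\begin{equation}
\eta=e^{2\pi ik/N}\Big(1-\frac{2i\sigma_0}{N\lambda}\Big)+O(\lambda^{-2})
\qquad\mbox{at }\infty_{k+1},\quad k=0,\dots,n .
\label{eta}
\end{equation}

For all real $c$ with finitely many exceptions the function $h=g/(cg-w)$ is admissible, because
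$\im(w/g)>0$ on $X_+$. Apply Proposition~\ref{pr3} to it. By (\ref{B1}) and (\ref{B2}), the $2\times2$
principal minors of (\ref{pick}) give
\[
|q_k|\le\frac{2\sqrt{\gamma_1(h)\,\gamma_{k+1}(h)}}{|h(\infty_1)-h(\infty_{k+1})|}.
\]
The right--hand side, written with the moduli of the derivatives, is invariant under fractional linear
transformations of $h$. So it can be computed from (\ref{eta}), and
\begin{equation}
|q_k|\le\frac{2\sigma_0}{N\sin(\pi k/N)},\qquad k=1,\dots,n .
\label{qk}
\end{equation}

Now take the Fej\'er kernel
\[
u=\frac1{N^2}\sum_{j,l=0}^{N-1}\eta^{j-l}.
\]
It has poles of order $N-1$ at the ramification points, so its moments are polynomials. On
$X_{\mathbb R}$ it equals $N^{-2}|\eta^N-1|^2/|\eta-1|^2$, and $\Tr u=u(\infty_1)=1$. Thus
$u\in{\cal K}_1$. Formula (\ref{int}) shows that all the bounds (\ref{qk}) are attained simultaneously.
Using $\sum_{k=1}^n\sin^{-2}(\pi k/N)=(N^2-1)/3$, we get
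\[
A=\frac{2}{n+1}\sqrt{\frac{n(n+2)}3}\ \sum_{j=1}^d\im\alpha_j .
\]
For $n=1$ this is (\ref{bt}). For the Manakov system the coefficient of the sum is $4\sqrt6/9$.

\subsection{Two orthogonally polarized solitons}

Let $m=1$, $n=2$, and
\[
w_1=0,\qquad w_2=(\lambda-a)^2+\kappa^2,\qquad w_3=(\lambda+a)^2+\kappa^2 ,
\]
where $a,\kappa>0$. Denote by $u_1,u_2,u_3$ the branches of a function $u\in{\cal K}_1$. The product
$u_2w_2(w_2-w_3)=\Tr(uw^2)-w_3\Tr(uw)$ is a polynomial. The function $u_2$ is regular and non--negative
on the real axis and vanishes at infinity. Hence $u_2$ is a constant multiple of $1/w_2$, and similarly
$u_3$ is a multiple of $1/w_3$. Conversely, any such functions together with $u_1=1-u_2-u_3$ have
polynomial moments. By Proposition~\ref{pr2}, the attainable intensities are exactly those for which
\[
\frac{|q_1|^2}{(\lambda-a)^2+\kappa^2}+\frac{|q_2|^2}{(\lambda+a)^2+\kappa^2}\le4
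\qquad\mbox{for all real }\lambda .
\]

This set is convex and symmetric, so the maximum of $|q_1|^2+|q_2|^2$ is attained at $|q_1|=|q_2|$.
With $r=\sqrt{a^2+\kappa^2}$ and $\tau=\lambda^2+r^2$ we find
\[
A^2=4\min_{\tau\ge r^2}\Big(\tau-4a^2+\frac{4a^2r^2}{\tau}\Big),
\]
that is,
\[
A=\begin{cases}
2r, & a\le\kappa/\sqrt3,\\[2pt]
4\sqrt{a(r-a)}, & a\ge\kappa/\sqrt3 .
\end{cases}
\]
Here $\Sigma=4\kappa$, and $A/\Sigma$ grows from $1/2$ to $1/\sqrt2$ as $a$ goes from zero to infinity.
In contrast with (\ref{bt}), the amplitude depends on the real parts of the zeros of $D$. It is not
analytic at $a=\kappa/\sqrt3$, although the type of the curve does not change there.

\section{Conclusion}

The maximal amplitude of the finite--gap solutions of the focusing vector and matrix nonlinear
Schr\"odinger equations has been found for arbitrary spectral data. It is the common value of the
semidefinite program (\ref{primal}) and of the interpolation problem (\ref{dual}). As in the scalar
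theory, the maximum is taken over all solutions with the given data, and an individual solution need not
come close to it.

For two sheets the answer reduces to the sum of the imaginary parts of the branch points. For three
sheets no single analytic formula is possible, as the last example shows. The place of such a formula is
taken by the sum $\Sigma$. It bounds every solution at all $x$ and $t$, and some solution reaches at
least $\Sigma/(mn)$. The factor $mn$ is optimal and does not depend on the genus.

\begin{thebibliography}{99}

\bibitem{Manakov}
S. V. Manakov, On the theory of two--dimensional stationary self--focusing of electromagnetic waves,
{\em Sov. Phys. JETP\/} {\bf 38} (1974) 248--253.

\bibitem{BET}
M. Bertola, G. A. El and A. Tovbis, Rogue waves in multiphase solutions of the focusing nonlinear
Schr\"odinger equation, {\em Proc. R. Soc.~A\/} {\bf 472} (2016) 20160340.

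\bibitem{BT}
M. Bertola and A. Tovbis, Maximal amplitudes of finite--gap solutions for the focusing nonlinear
Schr\"odinger equation, {\em Comm. Math. Phys.} {\bf 354} (2017) 525--547.

\bibitem{Wright1}
O. C. Wright, Sharp upper bound for amplitudes of hyperelliptic solutions of the focusing nonlinear
Schr\"odinger equation, {\em Nonlinearity\/} {\bf 32} (2019) 1929--1966.

\bibitem{Wright2}
O. C. Wright, Sharp upper bound for amplitudes of finite--gap solutions of the modified Korteweg--de
Vries equation, arXiv:2607.01348.

\bibitem{EEI}
J. N. Elgin, V. Z. Enolski and A. R. Its, Effective integration of the nonlinear vector Schr\"odinger
equation, {\em Physica~D\/} {\bf 225} (2007) 127--152.

\bibitem{Kamchatnov}
A. M. Kamchatnov, On periodic solutions and their modulations for the Manakov system, arXiv:1401.3828.

\bibitem{ZLY}
G. Zhang, L. Ling and Z. Yan, Higher--order vector Peregrine solitons and asymptotic estimates for the
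multi--component nonlinear Schr\"odinger equations, arXiv:2012.15603.

\bibitem{Dubrovin}
B. A. Dubrovin, Matrix finite--zone operators, {\em J. Soviet Math.} {\bf 28} (1985) 20--50.

\bibitem{PV}
D. Plaumann and C. Vinzant, Determinantal representations of hyperbolic polynomials: an elementary
approach, {\em J. Symbolic Comput.} {\bf 57} (2013) 48--60.

\bibitem{GKVW}
A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov and H. J. Woerdeman, Stable and real--zero
polynomials in two variables, {\em Multidimens. Syst. Signal Process.} {\bf 27} (2016) 1--26.

\bibitem{Abrahamse}
M. B. Abrahamse, The Pick interpolation theorem for finitely connected domains,
{\em Michigan Math. J.} {\bf 26} (1979) 195--203.

\bibitem{JKM}
M. T. Jury, G. Knese and S. McCullough, Nevanlinna--Pick interpolation on distinguished varieties in the
bidisk, {\em J. Funct. Anal.} {\bf 262} (2012) 3812--3838.

\bibitem{AHP}
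M. R. Adams, J. Harnad and E. Previato, Isospectral Hamiltonian flows in finite and infinite
dimensions.~I, {\em Comm. Math. Phys.} {\bf 117} (1988) 451--500.

\bibitem{RR}
M. Rosenblum and J. Rovnyak, {\em Hardy classes and operator theory\/} (Oxford University Press,
New York 1985), Chapter~6.

\bibitem{Serre}
J.-P. Serre, Un th\'eor\`eme de dualit\'e, {\em Comment. Math. Helv.} {\bf 29} (1955) 9--26.

\bibitem{KNT}
S. Kalmykov, B. Nagy and V. Totik, Bernstein-- and Markov--type inequalities for rational functions,
{\em Acta Math.} {\bf 219} (2017) 21--63.

\bibitem{Beauville}
A. Beauville, Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement
int\'egrables, {\em Acta Math.} {\bf 164} (1990) 211--235.

\end{thebibliography}
\end{document}
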